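\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}

\title[Failure of Springer's theorem]
{Failure of Springer's theorem for division rings\\
with involution of the first kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an anisotropic hermitian form over a division ring with
involution of the first kind can become isotropic over an odd degree
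extension of the center which keeps the ring division.
This happens over the first Weyl field over $\Q$, for a cyclic cubic
extension. Over any field of characteristic not $2$, a single division ring
provides such forms for all non-trivial finite separable extensions.
Our division rings are infinite-dimensional over their centers;
the finite-dimensional question remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic $\ne2$, $D$ a division ring with center
$k$, and $\tau$ an involution of the {\em first kind} on $D$, that is, a
$k$-linear one.
Let $L/k$ be a field extension of odd degree such that
$D_L:=D\otimes_kL$ is a division ring.
Does every anisotropic hermitian form over $(D,\tau)$ stay anisotropic over
$D_L$?
For $D=k$ the answer is yes, by Springer's theorem \cite{Springer}.
We show that in general the answer is no.
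In fact, for a suitable $D$ depending only on $k$, it is no for {\em every}
separable $L\ne k$ (Theorem \ref{main}).
It is also no for the division ring of fractions of the Weyl algebra
$$
\Q\langle a,b\rangle/(ba-ab-1),
$$
the involution exchanging $a$ and $b$, and the cyclic cubic field
$L=\Q(\cos(2\pi/7))$ (Theorem \ref{weyl}).

Our reference for hermitian forms is \cite[Chapter 7]{Scharlau}.
A hermitian form $h$ of rank $r$ is given by a matrix $H\in M_r(D)$ with
$\tau(H_{ij})=H_{ji}$.
The form (or the matrix) is {\em isotropic} if
$\sum\tau(u_i)H_{ij}u_j=0$ for some non-zero $u\in D^r$.
An anisotropic form is non-degenerate.
A non-degenerate form $h$ is the orthogonal sum of a hyperbolic form and an
anisotropic form $h_\an$, which is unique up to isometry.

The question has mostly been studied for $D$ of finite dimension over $k$.
Bayer-Fluckiger and Lenstra \cite{BL} proved that a non-zero anisotropic form
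cannot become hyperbolic over $L$.
Parimala, Sridharan, and Suresh \cite{PSS} gave a positive answer for
quaternion algebras.
They also found a counterexample for involutions of the {\em second} kind,
using an extension whose degree is not prime to the index of the algebra.
Further positive cases are due to Black and Qu\'eguiner-Mathieu \cite{BQ}.
By a theorem of Karpenko \cite{Karpenko}, a positive answer for orthogonal
involutions is equivalent to the preservation of anisotropy under generic
splitting of the algebra.
Recently, Nokhodkar \cite[Corollary 8.5]{Nok} proved that anisotropy of
hermitian forms over a central simple algebra with involution of either kind
is preserved by every Galois extension whose degree is odd and prime to the
index.
We are not aware of any earlier counterexample of the first kind.

We do {\em not} settle the finite-dimensional question.
Our examples show that a positive solution has to use the finiteness of the
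dimension, and that this hypothesis cannot be removed from Nokhodkar's
theorem, even for cubic extensions.
The argument of Bayer-Fluckiger and Lenstra, on the other hand, works for any
$D$ and gives
$$
\rk h\leq[L:k]\cdot\rk(h_L)_\an
$$
for anisotropic $h$ (Lemma \ref{transfer}).
We show that this bound is attained in arbitrarily large degree:
an anisotropic form of rank $3^m$ can have an anisotropic part of rank $1$
over an abelian extension of degree $3^m$.

The proofs are elementary.
The ring $D$ is the ring of fractions of a skew Laurent polynomial ring over
a field $E$.
We choose a valuation of $E$ which is invariant under the twisting
automorphism and whose residue field contains all the conjugates of a
generator of $L$, none of them being fixed.
So $L$ splits nothing in $D$, but it does after reduction.
At the residue level we meet the phenomenon discovered in \cite{PSS}, and
the point is to lift it to a ring where the involution is of the first kind.
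This is possible because isotropy of a {\em prescribed} vector is a linear
condition on the form.

Section \ref{skew} contains a criterion for anisotropy.
The lifting is done in Section \ref{lifting}, and the valuations are
constructed in Section \ref{valuations}.
The theorems are stated and proved in Section \ref{failure}.

\section{Skew Laurent polynomials}
\label{skew}

Throughout, $k$ is a field of characteristic $\ne2$.
Let $E/k$ be a field extension and let $(\sigma_j)_{j\in J}$ be a family of
commuting $k$-automorphisms of $E$.
It defines an action $\lambda\mapsto\sigma^\lambda$ of the free abelian group
$\Lambda$ with basis $J$.
We consider the ring
$$
R=\bigoplus_{\lambda\in\Lambda}Ex^\lambda,
\qquad x^\lambda x^\mu=x^{\lambda+\mu},
\qquad x^\lambda e=\sigma^\lambda(e)x^\lambda\quad(e\in E),
$$
and write $x_j$ for the variable corresponding to $j\in J$.
For finite $J$, the ring $R$ is a left and right noetherian domain and hence
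an Ore domain, \cite[Chapters 1 and 6]{GW}.
In general it is a directed union of such rings, and so an Ore domain again.
Let $D$ be its division ring of fractions.
Any involution on $R$ extends uniquely to $D$.

\begin{lemma}
\label{center}
Assume that $E/k$ is purely transcendental and that $\Lambda$ acts faithfully
on $E$ with fixed field $k$.
Then
\begin{enumerate}
\item the center of $D$ is $k$;
\item $D_L$ is a division ring for any finite field extension $L/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $r=\sum r_\lambda x^\lambda\in R$ and $e\in E$ we have
$$
er-re=\sum r_\lambda\big(e-\sigma^\lambda(e)\big)x^\lambda.
$$
Therefore the centralizer of $E$ in $R$ is $E$, and the center of $R$ is $k$.
In a non-zero two-sided ideal of $R$, take a non-zero element $r$ with the
least number of terms.
Multiplying by a monomial, we may assume that $r_0\ne0$.
Then $er-re$ has fewer terms and vanishes for all $e$, so that
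$r\in E^\times$.
Hence $R$ is simple.
If $z\in D$ is central, then $\{r\in R\mid zr\in R\}$ is a non-zero two-sided
ideal.
It follows that $z\in R$, and so $z\in k$.

(2) Since $E\otimes_kL$ is a field, the ring $R_L=R\otimes_kL$ is a domain.
Two non-zero elements of $D_L$ can be written as $s^{-1}r$ and $r's'^{-1}$
with non-zero $r,r'\in R_L$ and $s,s'\in R$.
Their product is non-zero.
So $D_L$ is a domain of finite dimension over $D$, and therefore a division
ring.
\end{proof}

By a {\em valuation} of $E$ we mean a non-archimedean valuation $v$ with
{\em real} values; it need not be discrete, nor trivial on $k$.
We write $\Gamma$, $\cO$, and $\bar E$ for its value group, valuation ring,
and residue field.
We say that $v$ is {\em invariant} if $v\circ\sigma_j=v$ for all $j$.
In this case each $\sigma_j$ induces an automorphism $\bar\sigma_j$ of
$\bar E$.

For the rest of this section, we fix an invariant valuation $v$ and an
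involution $\tau$ on $R$ such that
\begin{equation}
\label{tau}
\tau|_E=\mathrm{id}
\quad\text{and}\quad
\tau(x_j)\in x_j^{-1}\cO^\times\quad\text{for all }j\in J.
\end{equation}
We define
$$
w\Big(\sum r_\lambda x^\lambda\Big):=\min_\lambda v(r_\lambda)
\in\Gamma\cup\{\infty\}.
$$

\begin{lemma}
\label{gauss}
For any $r,r'\in R$ one has
$$
w(r+r')\geq\min\{w(r),w(r')\},\quad
w(rr')=w(r)+w(r'),\quad
w(\tau(r))=w(r).
$$
\end{lemma}

\begin{proof}
The inequality is clear.
Since $v$ is invariant, multiplication by $e\in E^\times$ on either side adds
$v(e)$ to $w$.
So, in proving the product formula, we may assume that $w(r)=w(r')=0$.
The formula then holds because the skew Laurent polynomial ring over $\bar E$
given by the $\bar\sigma_j$ is a domain.
Finally, \eqref{tau} gives
$\tau(ex^\lambda)\in x^{-\lambda}\cO^\times e$, whence the last formula.
\end{proof}

\begin{dfn}
A hermitian matrix $G\in M_n(R)$ is {\em dominant} if
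\begin{enumerate}
\item the values $w(G_{\alpha\alpha})$ are finite and pairwise distinct
modulo $2\Gamma$;
\item $2w(G_{\alpha\beta})>w(G_{\alpha\alpha})+w(G_{\beta\beta})$ for all
$\alpha\ne\beta$.
\end{enumerate}
\end{dfn}

The next lemma is the familiar leading term argument for forms over valued
fields.

\begin{lemma}
\label{dominant}
A dominant matrix is anisotropic over $D$.
\end{lemma}

\begin{proof}
Let $u\in D^n$ be non-zero.
Multiplying $u$ on the right by a common denominator, we may assume that
$u\in R^n$.
For the indices $\alpha$ with $u_\alpha\ne0$, the numbers
$$
\mu_\alpha:=w\big(\tau(u_\alpha)G_{\alpha\alpha}u_\alpha\big)
=2w(u_\alpha)+w(G_{\alpha\alpha})
$$
are pairwise distinct by (1).
For two different such indices, (2) gives
$$
w\big(\tau(u_\alpha)G_{\alpha\beta}u_\beta\big)>(\mu_\alpha+\mu_\beta)/2.
$$
Thus the sum $\sum\tau(u_\alpha)G_{\alpha\beta}u_\beta$ has exactly one term
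of minimal value and cannot vanish.
\end{proof}

\section{Forms with a prescribed isotropic vector}
\label{lifting}

We keep $v$ and $\tau$ as above.
In this section $J$ has one element, and we write $\sigma$ and $x$ without
index.
We extend $\sigma$ to $E[T]$ and $\tau$ to $R[T]$ coefficientwise, the
variable $T$ being central.

\begin{dfn}
\label{moved}
A monic polynomial $f\in k[T]$ of degree $n$ is {\em deranged} (with respect
to $v$ and $\sigma$) if its coefficients lie in $\cO$, its reduction $\bar f$
has $n$ distinct roots in $\bar E$, and none of these roots is fixed by
$\bar\sigma$.
\end{dfn}

\begin{lemma}
\label{lagrange}
Let $f$ be a deranged polynomial of degree $n$, let $N>0$ be a real number,
and let $I:=\{e\in E\mid v(e)\geq N\}$.
There exist polynomials
$$
g_\alpha=\sum_{i=0}^{n-1}P_{\alpha i}T^i\in\cO[T],\qquad\alpha=1,\dots,n,
$$
such that the matrix $P=(P_{\alpha i})$ lies in $\GL_n(\cO)$ and
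$$
g_\alpha\cdot\sigma(g_\alpha)\in f\cO[T]+I[T]\quad\text{for all }\alpha.
$$
\end{lemma}

\begin{proof}
Lift the roots of $\bar f$ to elements $\xi_1,\dots,\xi_n\in\cO$.
The roots are simple, so the Newton step
$\xi\mapsto\xi-f(\xi)/f'(\xi)$ preserves the residue of $\xi_\alpha$ and at
least doubles the positive number $v(f(\xi_\alpha))$.
Since $v$ has real values, we may assume that $f(\xi_\alpha)\in I$.
Define $g_\alpha$ by
$$
f=(T-\xi_\alpha)g_\alpha+f(\xi_\alpha).
$$
The reductions $\bar f/(T-\bar\xi_\alpha)$ of the $g_\alpha$ are linearly
independent over $\bar E$, as one sees by evaluating them at the roots of
$\bar f$.
Therefore $P\in\GL_n(\cO)$.

The automorphism $\sigma$ fixes $f$ and preserves $I$.
So the ideal $f\cO[T]+I[T]$ contains both $(T-\xi_\alpha)g_\alpha$ and
$(T-\sigma(\xi_\alpha))\sigma(g_\alpha)$.
Multiplying the first element by $\sigma(g_\alpha)$, the second by
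$g_\alpha$, and subtracting, we see that it contains
$$
\big(\sigma(\xi_\alpha)-\xi_\alpha\big)\,g_\alpha\,\sigma(g_\alpha).
$$
The first factor is a unit of $\cO$ because $\bar\sigma$ does not fix
$\bar\xi_\alpha$.
\end{proof}

\begin{prop}
\label{construction}
Let $f$ be a deranged polynomial of degree $n$ and let
$t_1,\dots,t_n\in E^\times$.
There exist a hermitian matrix $G\in M_n(R)$ and a matrix $P\in\GL_n(E)$ such
that
\begin{enumerate}
\item $w(G_{\alpha\alpha})=v(t_\alpha)$ for all $\alpha$, and
$w(G_{\alpha\beta})>\max\{v(t_1),\dots,v(t_n)\}$ for all $\alpha\ne\beta$;
\item the hermitian matrix $H=P^tGP$, indexed by $0,\dots,n-1$, satisfies
$$
\sum_{i,j}H_{ij}T^{i+j}\in fR[T].
$$
\end{enumerate}
In particular, $G$ is isotropic over $D\otimes_kL$ for any field $L\supset k$
containing a root of $f$.
\end{prop}

\begin{proof}
Let $\mu^-$ and $\mu^+$ be the least and the greatest of the $v(t_\alpha)$.
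Apply Lemma \ref{lagrange} with some $N>\mu^+-\mu^-+v(2)$.
We set
$$
\gamma_\alpha:=t_\alpha x+\tau(t_\alpha x)
\quad\text{and}\quad
H':=P^t\diag(\gamma_1,\dots,\gamma_n)P.
$$
The two summands of $\gamma_\alpha$ have different degrees in $x$, so that
$w(\gamma_\alpha)=v(t_\alpha)$.
The matrix $H'$ is hermitian because $\tau$ is the identity on $E$.
In $R[T]$ we have
$$
\sum_{i,j}H'_{ij}T^{i+j}=\sum_\alpha g_\alpha\gamma_\alpha g_\alpha
=\Phi+\tau(\Phi),
\quad\text{where}\quad
\Phi=\sum_\alpha t_\alpha\,g_\alpha\,\sigma(g_\alpha)\,x.
$$
Let $\sum_{j=0}^{n-1}\varepsilon_jT^j$ be the remainder of this polynomial
modulo $f$.
Since $f$ is monic, central, and $\tau$-invariant, taking remainders commutes
with $\tau$.
Hence $\tau(\varepsilon_j)=\varepsilon_j$.
By Lemma \ref{lagrange}, the remainder of each $g_\alpha\sigma(g_\alpha)$ has
coefficients in $I$.
With Lemma \ref{gauss}, this gives
$$
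w(\varepsilon_j)\geq N+\mu^->\mu^++v(2).
$$

Let $Z$ be the hermitian matrix with $Z_{00}=\varepsilon_0$, with
$Z_{0j}=Z_{j0}=\varepsilon_j/2$ for $j\geq1$, and with all other entries
zero.
The matrix $H:=H'-Z$ satisfies the relation in (2).
We have $H=P^tGP$ with
$$
G:=\diag(\gamma_1,\dots,\gamma_n)-(P^{-1})^tZP^{-1}.
$$
Since $P^{-1}$ has entries in $\cO$, every entry of $(P^{-1})^tZP^{-1}$ has
value $>\mu^+$.
This proves (1).

If $\theta\in L$ is a root of $f$, then $(1,\theta,\dots,\theta^{n-1})$ is an
isotropic vector for $H$ by (2).
The forms given by $H$ and $G$ are isometric.
\end{proof}

\section{Some invariant valuations}
\label{valuations}

\subsection{Shifts of variables}
\label{shifts}

For every integer $j\geq1$, let $E_j$ be the field of rational functions over
$k$ in the variables
$$
y_{j,i}\quad\text{and}\quad z_{j,\alpha,i}\qquad(i\in\Z,\ \alpha\geq1).
$$
Let $E$ be the field of rational functions in all these variables together.
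The automorphism $\sigma_j$ of $E$ replaces $i$ by $i+1$ in the variables of
$E_j$ and fixes the other variables.

The resulting action of $\Lambda$ is faithful.
A non-constant rational function depends on a non-empty finite set of
variables, and no such set is stable under $\Lambda$.
So the fixed field is $k$, and Lemma \ref{center} applies.

\begin{lemma}
\label{shiftval}
Let $f_1,\dots,f_m\in k[T]$ be monic irreducible separable polynomials of
degree $\geq2$ with splitting fields $M_1,\dots,M_m$.
Assume that $M:=M_1\otimes_k\dots\otimes_kM_m$ is a field.
Then $E$ has an invariant valuation $v$ such that
\begin{enumerate}
\item the classes of the $v(z_{j,\alpha,0})$ in $\Gamma/2\Gamma$ are linearly
independent over $\F_2$;
\item for each $j\leq m$, the polynomial $f_j$ is deranged with respect to
the restrictions of $v$ and $\sigma_j$ to $E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
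By Jordan's theorem (see \cite{Serre}), a finite transitive permutation group
of degree $\geq2$ contains an element without fixed points.
So, for $j\leq m$, we can choose $\rho_j\in\Gal(M/k)$ which fixes no root of
$f_j$ and acts trivially on $M_l$ for all $l\ne j$.
We also choose $\eta_j$ with $M_j=k(\eta_j)$.
For $j>m$ we set $\rho_j=1$ and $\eta_j=0$.

The field $M\otimes_kE$ is the field of rational functions over $M$ in the
variables
$$
y'_{j,i}:=y_{j,i}-\rho_j^i(\eta_j)\quad\text{and}\quad z_{j,\alpha,i}.
$$
Choose positive real numbers $\omega_{j,\alpha}$ which, together with $1$,
are linearly independent over $\Q$.
Give $y'_{j,i}$ the weight $1$ and $z_{j,\alpha,i}$ the weight
$\omega_{j,\alpha}$.
Let $\tilde v$ be the valuation of $M\otimes_kE$ whose value on a non-zero
polynomial in these variables is the least weight of its monomials.

The automorphism $\rho_j\otimes\sigma_j$ preserves $M$, sends $y'_{j,i}$ to
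$y'_{j,i+1}$ and $z_{j,\alpha,i}$ to $z_{j,\alpha,i+1}$, and fixes the
variables $y'_{l,i}$ and $z_{l,\alpha,i}$ with $l\ne j$.
Therefore it preserves $\tilde v$, and the restriction $v$ of $\tilde v$ to
$E$ is invariant.
The group $\Gamma$ is contained in the free abelian group with basis $1$ and
the $\omega_{j,\alpha}=v(z_{j,\alpha,0})$.
This gives (1).

The residue field of $\tilde v$ contains $M$, and the residue of $y_{j,i}$ is
$\rho_j^i(\eta_j)$.
So, for $j\leq m$, the residue field of $E_j$ contains $k(\eta_j)=M_j$, and
$\bar\sigma_j$ acts on $M_j$ as $\rho_j$.
Since $v$ is trivial on $k$, we get (2).
\end{proof}

\subsection{A translation of the affine line}

\begin{lemma}
\label{weylval}
Let $k=\Q$, $E=\Q(y)$, $\sigma(y)=y-1$, and $\pi=y^3-y-1$.
Then $E$ has an invariant valuation $v$ such that
\begin{enumerate}
\item $v(y)=0$, and $v(1),v(3),v(\pi)$ are pairwise distinct modulo
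$2\Gamma$;
\item every monic cubic $f\in\Z[T]$ which is irreducible modulo $3$ is
deranged.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $\pi$ is irreducible modulo $3$.
So $(3,\pi)$ is a maximal ideal of $\Z[y]$ with residue field $\F_{27}$.
The completion of $\Z[y]$ at this ideal is $W[[\pi]]$, where $W$ is the ring
of integers of the unramified cubic extension of $\Q_3$.
Let $v_3$ be the valuation of $W$ with $v_3(3)=1$, and fix an irrational
number $\omega$ with $0<\omega<1$.
The formula
$$
v\Big(\sum_{i\geq0}c_i\pi^i\Big):=\min_i\big(v_3(c_i)+i\omega\big)
$$
defines a valuation of the fraction field of $W[[\pi]]$.
We restrict it to $E$.
Then $\Gamma=\Z+\Z\omega$, and the values of $1,3,\pi$ are $0,1,\omega$.
Since $y\notin(3,\pi)$, we have $v(y)=0$.
This proves (1).

We have $\sigma(\pi)=\pi-3y^2+3y$.
So $\sigma$ preserves $(3,\pi)$ and extends to an automorphism of $W[[\pi]]$.
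For any real $\mu$, the elements of $W[[\pi]]$ of value $\geq\mu$ form the
ideal generated by the monomials $3^l\pi^i$ with $l+i\omega\geq\mu$.
Since $\sigma^{\pm1}(\pi)\equiv\pi\pmod 3$ and $\omega<1$, we have
$v(\sigma^{\pm1}(\pi))=\omega$.
Therefore both $\sigma$ and $\sigma^{-1}$ map this ideal into itself, and $v$
is invariant.

The residue field of $v$ contains $\F_{27}=\F_3(\bar y)$.
On this subfield, $\bar\sigma\colon\bar y\mapsto\bar y-1$ has fixed field
$\F_3$.
An irreducible cubic over $\F_3$ has three distinct roots in
$\F_{27}\setminus\F_3$, whence (2).
\end{proof}

\section{Failure of Springer's theorem}
\label{failure}

We first record what remains true for every division ring.
The proof is the transfer argument of Scharlau, as applied to hermitian forms
in \cite{BL}.

\begin{lemma}
\label{transfer}
Let $D$ be a division ring with center $k$ and a $k$-linear involution.
Let $L/k$ be a separable extension of odd degree $n$ such that $D_L$ is a
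division ring.
Then $\rk h\leq n\cdot\rk(h_L)_\an$ for any anisotropic hermitian form $h$
over $D$.
\end{lemma}

\begin{proof}
Write $L=k(\theta)$.
Let $s\colon L\to k$ be the $k$-linear map with $s(1)=1$ and $s(\theta^i)=0$
for $1\leq i<n$.
The bilinear form $(\xi,\xi')\mapsto s(\xi\xi')$ on $L$ is non-degenerate.
The elements $\theta,\dots,\theta^{(n-1)/2}$ span a totally isotropic
subspace orthogonal to $1$.
So this form is the sum of $\langle1\rangle$ and a hyperbolic form.

Composing with $\mathrm{id}\otimes s\colon D_L\to D$, we get a transfer $s_*$
of hermitian forms.
It multiplies ranks by $n$ and preserves orthogonal sums, non-degeneracy, and
hyperbolicity.
By the above, $s_*(h_L)$ is the sum of $h$ and a hyperbolic form.
Therefore $h$ is the anisotropic part of $s_*((h_L)_\an)$.
\end{proof}

\begin{thm}
\label{main}
For any field $k$ of characteristic $\ne2$, there exist a division ring $D$
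with center $k$ and a $k$-linear involution $\tau$ on $D$ with the following
properties.
\begin{enumerate}
\item $D_L$ is a division ring for every finite field extension $L/k$.
\item For every separable field extension $L/k$ of finite degree $n>1$, there
is an anisotropic hermitian form of rank $n$ over $(D,\tau)$ which becomes
isotropic over $D_L$.
\item Let $L$ be the compositum of $m\geq1$ separable cubic extensions of $k$
whose Galois closures are linearly disjoint, so that $[L:k]=3^m$.
Then there is an anisotropic hermitian form $h$ of rank $3^m$ over $(D,\tau)$
with $\rk(h_L)_\an=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ and $D$ be the rings of Section \ref{skew} given by the field $E$ and
the automorphisms $\sigma_j$ of \S\ref{shifts}.
The formula $\tau(ex^\lambda)=x^{-\lambda}e$ defines a $k$-linear involution
on $R$, which satisfies \eqref{tau} for any invariant valuation.
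By Lemma \ref{center}, the center of $D$ is $k$ and (1) holds.

(2) Write $L=k[T]/(f)$ with $f$ monic.
Take the valuation of Lemma \ref{shiftval} for $m=1$ and $f_1=f$.
Apply Proposition \ref{construction} to the field $E_1$, the automorphism
$\sigma_1$, and the elements $t_\alpha=z_{1,\alpha,0}$.
The resulting matrix $G$ is isotropic over $D_L$.
Viewed as a matrix over $R$, it is dominant by Proposition
\ref{construction}(1) and Lemma \ref{shiftval}(1).
By Lemma \ref{dominant}, it is anisotropic over $D$.

(3) Write the cubic extensions as $k[T]/(f_j)$, $j=1,\dots,m$, and take the
valuation of Lemma \ref{shiftval} for these polynomials.
Let $R_j\subset R$ be the subring generated by $E_j$ and $x_j^{\pm1}$, and
let $D_j\subset D$ be its division ring of fractions.
The rings $D_j$ are $\tau$-stable and centralize each other.

Proposition \ref{construction}, applied to $E_j$, $\sigma_j$, $f_j$, and
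$t_\alpha=z_{j,\alpha,0}$, provides a dominant matrix $G^{(j)}\in M_3(R_j)$
which is isotropic over $D_j\otimes_kL$.
Let $G$ be the Kronecker product of these matrices:
$$
G_{\alpha\beta}=\prod_{j=1}^mG^{(j)}_{\alpha_j\beta_j},
\qquad\alpha,\beta\in\{1,2,3\}^m.
$$
It is hermitian because the factors commute.
The values
$$
w(G_{\alpha\alpha})=\sum_{j=1}^mv(z_{j,\alpha_j,0})
$$
are pairwise distinct modulo $2\Gamma$ by Lemma \ref{shiftval}(1).
For every $j$ we have
$$
2w\big(G^{(j)}_{\alpha_j\beta_j}\big)\geq
w\big(G^{(j)}_{\alpha_j\alpha_j}\big)+w\big(G^{(j)}_{\beta_j\beta_j}\big),
$$
and the inequality is strict if $\alpha_j\ne\beta_j$.
Summing over $j$, we see that $G$ is dominant.
So the form $h$ given by $G$ is anisotropic.

The ring $D_j\otimes_kL$ is a division ring by Lemma \ref{center}.
Over it, the matrix $G^{(j)}$ is non-degenerate and isotropic, hence
congruent to $\diag(1,-1,d_j)$ for some non-zero $\tau$-invariant element
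$d_j\in D_j\otimes_kL$.
The rings $D_j\otimes_kL$ centralize each other in $D_L$, so that we may take
the Kronecker product of these congruences.
It follows that $h_L$ is isometric to
$$
\langle1,-1,d_1\rangle\otimes\dots\otimes\langle1,-1,d_m\rangle.
$$
The entries of this diagonal form, except for the one given by
$d_1\cdots d_m$, can be grouped in pairs of opposite elements.
Therefore $(h_L)_\an\simeq\langle d_1\cdots d_m\rangle$.
\end{proof}

For $k=\Q$, one may take in (3) the cubic subfields of $m$ cyclotomic fields
$\Q(\zeta_p)$ with distinct primes $p\equiv1\pmod3$.
So the bound of Lemma \ref{transfer} is attained by abelian extensions of
arbitrarily large odd degree.

\begin{thm}
\label{weyl}
Let $D$ be the division ring of fractions of the Weyl algebra
$\Q\langle a,b\rangle/(ba-ab-1)$, and let $\tau$ be the involution exchanging
$a$ and $b$.
Let $L$ be a cubic number field in which the prime $3$ is inert, for instance
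the cyclic field $\Q(\cos(2\pi/7))$.
Then the center of $D$ is $\Q$, the ring $D_L$ is a division ring, and there
is an anisotropic hermitian form of rank $3$ over $(D,\tau)$ which becomes
isotropic over $D_L$.
\end{thm}

\begin{proof}
Set $x=a$ and $y=ab$.
Then $xy=(y-1)x$ and $b=x^{-1}y$.
So $D$ is the division ring of Section \ref{skew} given by $E=\Q(y)$ and
$\sigma(y)=y-1$.
The first two assertions follow from Lemma \ref{center}.

Take the valuation of Lemma \ref{weylval}.
We have $\tau(y)=y$, $\tau(x)=x^{-1}y$, and $v(y)=0$, so that \eqref{tau}
holds.
Since $3$ is inert, $L$ is generated by an algebraic integer whose minimal
polynomial $f$ is irreducible modulo $3$: lift a generator of the residue
field.
For $\Q(\cos(2\pi/7))$ one can take $f=T^3+T^2-2T-1$, which has no root in
$\F_3$.

By Lemma \ref{weylval}(2), the polynomial $f$ is deranged.
Proposition \ref{construction} with $(t_1,t_2,t_3)=(1,3,\pi)$ gives a
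hermitian matrix which is isotropic over $D_L$.
This matrix is dominant by Lemma \ref{weylval}(1), and so it is anisotropic
over $D$ by Lemma \ref{dominant}.
\end{proof}

\begin{rem}
Reducing the form of Theorem \ref{weyl} modulo a prime $\ell\geq5$ does not
give a finite-dimensional counterexample.
Let $A$ be the Weyl algebra over $\Z$ and let $H$ be the matrix of
Proposition \ref{construction}(2).
Replacing $H$ by $\tau(d)Hd$ with a suitable non-zero $d\in A$, we may assume
that $H\in M_3(A)$ and $\sum H_{ij}T^{i+j}\in fA[T]$.
We claim that $H$ is isotropic over $A/\ell A$.

This is clear if $f$ has a root in $\F_\ell$.
Otherwise $H$ becomes isotropic after the cyclic cubic extension of constants
$\F_{\ell^3}/\F_\ell$.
The division ring of fractions of $A/\ell A$ has degree $\ell$ over its
center $\F_\ell(a^\ell,b^\ell)$.
So the claim follows from the theorem of Nokhodkar quoted in the
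introduction.
Thus $H$ is isotropic modulo every prime $\ell\geq5$, although it is
anisotropic in characteristic $0$.
\end{rem}

\end{document}
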